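\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[A Conjecture of Kitaoka]{Theta Series of Quaternary Lattices with Roots and a Conjecture of Kitaoka}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11F27, 11E45, 11F80}
\keywords{theta series, quaternary lattice, basis problem, Weil representation, obstruction, weight one.}

\begin{abstract}
Let $p\equiv 1\bmod 4$ be a prime. Kitaoka conjectured that the theta series of the positive definite even quaternary lattices of determinant $p$ that represent $2$ are linearly independent. We prove that this is true for $p$ if and only if no newform of weight $2$, level $p$ and root number $+1$ has vanishing central $L$-value, and no $S_4$- or $A_5$-extension of $\Q$ unramified outside $2p$ has a certain prescribed behavior at $2$ and $p$. We also bound the number of relations from both sides in terms of these two obstructions. The first one makes the conjecture fail for $p=389$, and the second for $p=397$.
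\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The basis problem asks for a set of theta series that spans a given space of modular forms. A genus of lattices usually has many more classes than the space has dimensions, so one would also like a rule that selects a basis. Hecke \cite{hecke} proposed such a rule for quaternary lattices of determinant $p^2$. It turned out to be false (see Ponomarev \cite{ponomarev}), and Pizer \cite{pizer} determined the primes for which it holds.

For even quaternary lattices of prime determinant $p$, the theta series lie in a space of dimension $\lfloor (p+19)/24\rfloor$, cut out by Hecke's sign condition on Fourier coefficients. This is also the number of classes that contain a \emph{root}, that is, a vector of norm $2$. Kitaoka \cite{kitaoka} conjectured in 1973 that the theta series of these classes are linearly independent, and so form a basis. The lattices in question were studied further by Ponomarev \cite{ponomarev} and Hashimoto \cite{hashimoto}, and Hsia and Hung \cite{hsiahung} proved the weaker statement that their theta series of degree two are linearly independent. The orthogonal complement of a root is a ternary lattice of determinant $2p$. Gross \cite{gross} showed that the theta series of these ternary lattices satisfy exactly $r(p)$ independent relations, where $r(p)$ is the number of newforms of weight $2$ and level $p$ with root number $+1$ and vanishing central value.

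In this paper we find all the ways in which Kitaoka's conjecture can fail. The ternary relations do give quaternary ones, but there is a second source of relations, namely octahedral and icosahedral modular forms of weight one. These are counted by an integer $w(p)$, defined in Section 4 in terms of $S_4$- and $A_5$-extensions of $\Q$ ramified only at $2$ and $p$. Our main result, Theorem \ref{Main}, says that the number $\delta(p)$ of independent relations among Kitaoka's theta series satisfies
\[\max\{r(p),w(p)\}\leq\delta(p)\leq r(p)+w(p).\]
So the conjecture holds for $p$ exactly when $r(p)=w(p)=0$. The inequality $\delta(p)\geq r(p)$, and with it the failure at $p=389$, is a short step from Gross's theorem and may well be known to experts. To our knowledge, the second obstruction and the fact that there is no third one are new.

The proof moves between scalar-valued and vector-valued modular forms by the isomorphism of Bruinier and Bundschuh \cite{bb}, and applies Borcherds's obstruction theorem \cite{borcherds} twice. The use of the Wronskian $\eta^6$ to pass from weight two to weight one is due to Arakawa and B\"ocherer \cite{ab1,ab2}. They described the kernel of the restriction map on Jacobi forms of index one in this way and applied it to square determinants. Here we need the cokernel.

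Section 1 collects the results on modular forms that we quote. Section 2 compares quaternary lattices with roots to ternary lattices. In Section 3 we identify the space of obstructions with a space of forms of weight one, whose dimension is computed in Section 4. The main theorem is proved in Section 5, and Section 6 contains the two counterexamples.

We do not decide whether the conjecture fails, or holds, for infinitely many primes. By Theorem \ref{Main}, these are questions about central $L$-values and about number fields with prescribed ramification.

\section{Modular Forms for Weil Representations}
\noindent
Throughout, $p\equiv 1\bmod 4$ is a prime, $\chi=\left(\frac{\cdot}{p}\right)$, $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. We write $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. All lattices are even and positive definite, with quadratic form $Q(x)=(x,x)/2$, and a class means an isometry class.

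Let $L$ be a lattice of rank $m$, with dual $L'$ and discriminant form $D=L'/L$. The Weil representation of the metaplectic cover of $\SL_2(\Z)$ on $\C[D]$ is given by
\[\rho_D(T)e_\gamma=e(Q(\gamma))e_\gamma,\qquad
\rho_D(S)e_\gamma=\frac{e(-m/8)}{\sqrt{|D|}}\sum_{\mu\in D}e(-(\gamma,\mu))e_\mu.\]
For a representation $\omega$ with finite image, $\omega^*$ is its dual, $A_k(\omega)$ is the space of weakly holomorphic modular forms of weight $k$ and type $\omega$, and $M_k(\omega)$ is the subspace of holomorphic forms. The components of a form $F$ are denoted by $F_\gamma$, and their Fourier coefficients by $F_\gamma[n]$. The theta series
\[\Theta_L=\sum_{x\in L'}q^{Q(x)}e_{x+L}\]
belongs to $M_{m/2}(\rho_D)$, and its zero component is the usual theta series $\theta_L$. In all the weights that occur below, the action of $S^2$ forces $F_\gamma=F_{-\gamma}$.

\begin{Lem}\label{Component}
Assume that $Q(\gamma)=Q(\mu)$ in $\Q/\Z$ only if $\mu=\pm\gamma$. Let $F$ be a form of type $\rho_D$ or $\rho_D^*$ with $F_\gamma=F_{-\gamma}$. If $F_0=0$ or $\sum_\gamma F_\gamma=0$, then $F=0$.
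\end{Lem}
\begin{proof}
The two conditions are equivalent by the transformation law under $S$. The exponents of $F_\gamma$ and $F_\mu$ are distinct modulo $\Z$ unless $\mu=\pm\gamma$, so there is no cancellation in the sum.
\end{proof}

We need the following theorem of Borcherds \cite[Theorem 3.1]{borcherds}. By the \emph{principal part} of a Fourier series we mean the sum of its terms with exponent $n\leq 0$.

\begin{Thm}[Borcherds]\label{Obstruction}
Let $k\in\Z$ and let $\omega$ be a representation of $\SL_2(\Z)$ with finite image. Let $P=\sum_{n\leq 0}P[n]q^n$ be a finite sum that obeys the transformation laws of weight $k$ and type $\omega$ under $T$ and $-I$. Then $P$ is the principal part of a form in $A_k(\omega)$ if and only if $\sum_\gamma P_\gamma g_\gamma$ has constant term zero for all $g\in M_{2-k}(\omega^*)$.
\end{Thm}

Suppose that $L$ has rank $4$ and determinant $p$. Milgram's formula $\sum_\gamma e(Q(\gamma))=\sqrt{|D|}\,e(m/8)$ shows that $D\cong\Z/p\Z$, with
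\[Q(\gamma)=a\gamma^2/p,\qquad \chi(a)=-1.\]
We fix $a$ and write $\rho=\rho_D$. The identification of $L'/L$ with $D$ is unique up to sign, so $\Theta_L\in M_2(\rho)$ is well defined. By Lemma \ref{Component}, the series $\theta_L$ and $\Theta_L$ satisfy the same linear relations.

The next result is \cite[Theorem 5]{bb}. It applies to both $\rho$ and $\rho^*$ because $\chi(-1)=1$.

\begin{Thm}[Bruinier--Bundschuh]\label{Isomorphism}
Let $k$ be even. The map $F\mapsto\sum_\gamma F_\gamma(p\tau)$ is an isomorphism from $A_k(\rho)$, and also from $A_k(\rho^*)$, onto the space of weakly holomorphic forms $\sum c(n)q^n$ of weight $k$ and character $\chi$ on $\Gamma_0(p)$ such that $c(n)=0$ whenever $\chi(n)=1$.
\end{Thm}

Holomorphic forms correspond to holomorphic forms under this map, and Hecke's dimension formula \cite{hecke} gives
\begin{equation}\label{Dimension}
\dim M_2(\rho)=d,\qquad\text{where } d=\left\lfloor\frac{p+19}{24}\right\rfloor.
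\end{equation}

We turn to ternary lattices. Let $\mathcal K$ be the set of classes of lattices of rank $3$ and determinant $2p$. By Milgram's formula again, they all have the discriminant form
\[D\oplus\Z/2\Z,\qquad Q(\gamma,j)=a\gamma^2/p-j^2/4,\]
to which Lemma \ref{Component} applies. Its Weil representation is $\rho\otimes\sigma^*$, where $\sigma$ is the Weil representation of the root lattice $A_1$. Put
\[J=M_{3/2}(\rho\otimes\sigma^*).\]
It is classical that $\mathcal K$ is in bijection with the set of types of maximal orders $\mathcal O$ in the quaternion algebra ramified at $p$ and $\infty$. Under this bijection, $(K',4pQ)$ is the lattice of elements of trace zero in $\Z+2\mathcal O$, equipped with the reduced norm. The type number formula reads
\begin{equation}\label{Type}
|\mathcal K|=t,\qquad\text{where } t=\frac12\left\lfloor\frac{p+7}{12}\right\rfloor+\frac h4
\end{equation}
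and $h$ is the class number of $\Q(\sqrt{-p})$.

Let $r(p)$ be the number of normalized newforms $f\in S_2(\Gamma_0(p))$ with root number $+1$ and $L(f,1)=0$. The first assertion below is due to Kohnen \cite{kohnen} and the second to Gross. Both can be found in \cite[Sections 12 and 13]{gross}.

\begin{Thm}[Kohnen, Gross]\label{Gross}
The space of holomorphic forms $\sum c(n)q^n$ of weight $3/2$ and trivial character on $\Gamma_0(4p)$, with $c(n)=0$ unless $-n\equiv 0,1\bmod 4$ and $\chi(-n)\neq 1$, has dimension $t$. The theta series of the lattices $(K',4pQ)$, $K\in\mathcal K$, span a subspace of it of dimension $t-r(p)$.
\end{Thm}

\begin{Cor}\label{Ternary}
We have $\dim J\leq t$, and the series $\Theta_K$, $K\in\mathcal K$, span a subspace of $J$ of dimension $t-r(p)$.
\end{Cor}
\begin{proof}
The map $H\mapsto\sum_{\gamma,j}H_{\gamma,j}(4p\tau)$ is injective on $J$ by Lemma \ref{Component}, and it sends $\Theta_K$ to the theta series of $(K',4pQ)$. The image of $H$ is a multiple of the Fricke transform of $H_{0,0}$. The multiplier of $H_{0,0}$ on $\Gamma_0(4p)$ depends only on the representation, so it is that of $\theta_K$. Hence the image of $H$ has trivial character. Its exponents are congruent to $4a\gamma^2-pj^2$ modulo $4p$, so it lies in the space of Theorem \ref{Gross}.
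\end{proof}

\section{Lattices with Roots}
\noindent
Let $\mathcal R$ be the set of classes of lattices of rank $4$ and determinant $p$ that contain a root. In this section we compare $\mathcal R$ with $\mathcal K$. The counting results are known (see \cite{kitaoka,ponomarev}). We prove them because we need the description of the fibers in Lemma \ref{Binary}.

Let $\alpha$ be a root of $L\in\mathcal R$. As $\det L$ is odd, $\alpha/2\notin L'$. So $(\alpha,L)=\Z$, and $K=\alpha^\perp$ has determinant $2p$. Conversely, for $K\in\mathcal K$ the lattice $K\oplus A_1$ has a unique even overlattice of index $2$. Thus $\mathcal K$ is the set of classes of pairs $(L,\alpha)$. Forgetting $\alpha$ gives a surjection
\[\iota:\mathcal K\rightarrow\mathcal R,\]
whose fiber over $L$ is the set of orbits of $\mathrm{Aut}(L)$ on the roots.

For $j=0,1$, let $\theta_j=\sum_{n\equiv j\bmod 2}q^{n^2/4}$, so that $(\theta_0,\theta_1)\in M_{1/2}(\sigma)$. We write $H\in J$ as a pair $(H_0,H_1)$ of $\C[D]$-valued functions, and define
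\[R:J\rightarrow M_2(\rho),\qquad R(H)=H_0\theta_0+H_1\theta_1.\]
The gluing construction shows that
\begin{equation}\label{Gluing}
R(\Theta_K)=\Theta_{\iota(K)}.
\end{equation}

\begin{Lem}\label{Three}
No $L\in\mathcal R$ contains three pairwise orthogonal roots. In particular, the fibers of $\iota$ have at most two elements.
\end{Lem}
\begin{proof}
The bilinear form on $L/2L$ is nondegenerate, and three such roots would span a totally isotropic subspace. This has dimension at most $2$, so the sum of one, two or three of the roots lies in $2L$. Half of that sum has norm $1/2$, $1$ or $3/2$, which is impossible in an even lattice. So the root system has at most two irreducible components, and the Weyl group is transitive on each of them.
\end{proof}

Let $\mathcal B$ be the set of classes of lattices $B$ of rank $2$ and determinant $4p$ on which all odd values of $Q$ are congruent to $3$ modulo $4$. These are the binary quadratic forms of discriminant $-4p$ outside the principal genus, up to $\GL_2(\Z)$-equivalence. Let $\mathcal B_0$ be the subset of those with $\mathrm{Aut}(B)=\{\pm1\}$.

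\begin{Lem}\label{Binary}
If $L\in\mathcal R$ has two orbits of roots, with representatives $\alpha$ and $\beta$, let $B=\{\alpha,\beta\}^\perp$. Then $L\mapsto B$ is a bijection from the set of such $L$ onto $\mathcal B_0$. Moreover, $|\mathcal B_0|=\lfloor h/4\rfloor$.
\end{Lem}
\begin{proof}
First let $\alpha,\beta$ be any two orthogonal roots of a lattice $L\in\mathcal R$, and let $B$ be their orthogonal complement. The lattice $\Z\alpha+\Z\beta$ has no proper even overlattice, so it is primitive in $L$. Since $L\otimes\Z_2$ is unimodular, $\det B=4p$ and the $2$-part of $B'/B$ is $\frac12B/B$, with values $-\frac14,-\frac14,-\frac12$ on the nonzero elements. So $B\in\mathcal B$. If $x,y$ represent, in a suitable order, the two classes of $B/2B$ on which $Q$ is odd, then
\begin{equation}\label{Overlattice}
L=B+\Z\,\frac{x+\alpha}{2}+\Z\,\frac{y+\beta}{2}.
\end{equation}

Conversely, let $B\in\mathcal B$. Its bilinear form takes even values, so $Q\bmod 2$ is a nonzero linear form, and $B$ has a basis $x,y$ with $Q(x)\equiv Q(y)\equiv3\bmod4$. From $4Q(x)Q(y)-(x,y)^2=4p$ we get $(x,y)\equiv0\bmod4$. Hence \eqref{Overlattice} defines an even lattice of determinant $p$. So $\mathcal B$ classifies the lattices in $\mathcal R$ together with an unordered pair of orthogonal roots. An automorphism of $L$ interchanging $\alpha$ and $\beta$ exists if and only if some automorphism of $B$ interchanges $x+2B$ and $y+2B$.

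There are two genera of discriminant $-4p$, each with $h/2$ proper classes, and the ambiguous classes are $[1,0,p]$ and $[2,2,(p+1)/2]$. The first is not in $\mathcal B$. The second has a reflection that interchanges its two odd classes modulo $2$. All other classes have only the automorphisms $\pm1$, and they are paired off by inversion. It follows that $|\mathcal B_0|=\lfloor h/4\rfloor$, and that $\alpha$ and $\beta$ can be interchanged if and only if $B\notin\mathcal B_0$.

If $L$ has two orbits of roots, then these are the two components of its root system. So $\alpha\perp\beta$, the pair $\{\alpha,\beta\}$ is unique up to the Weyl group, and $B\in\mathcal B_0$. It remains to see that two orthogonal roots in the same orbit can be interchanged. If they lie in the same component, this component is $A_3$ or $A_4$ by Lemma \ref{Three}, and an element of the Weyl group interchanges them. Otherwise an automorphism taking $\alpha$ to $\beta$ interchanges the two components. After composing it with an element of the Weyl group of the component of $\alpha$, it also takes $\beta$ to $\alpha$.
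\end{proof}

\begin{Cor}\label{Count}
We have $|\mathcal R|=d$.
\end{Cor}
\begin{proof}
By the two lemmas, $|\mathcal R|=t-\lfloor h/4\rfloor$. Since $h$ is even, \eqref{Type} shows that this integer exceeds $\frac12\lfloor(p+7)/12\rfloor$ by $0$ or $\frac12$. So it equals $\lfloor(p+19)/24\rfloor$.
\end{proof}

\begin{Prop}\label{Differences}
The series $\theta_{\alpha^\perp}-\theta_{\beta^\perp}$, one for each $L\in\mathcal R$ with two orbits of roots, are linearly independent.
\end{Prop}
\begin{proof}
In the notation of \eqref{Overlattice}, $\alpha^\perp=B+\Z(y+\beta)/2$ and $\beta^\perp=B+\Z(x+\alpha)/2$. Therefore
\[\frac{\theta_{\alpha^\perp}-\theta_{\beta^\perp}}{\theta_1}=\sum_{z\in y+2B}q^{Q(z)/4}-\sum_{z\in x+2B}q^{Q(z)/4}.\]
The primitive binary form $B$ represents a prime $\ell\nmid2p$. The proper classes that represent $\ell$ are those of the two prime ideals of $\Q(\sqrt{-p})$ above $\ell$. They are inverse to each other, and they are distinct because $B\in\mathcal B_0$. So $B$ represents $\ell$ by a single pair $\pm z$, and no other member of $\mathcal B_0$ represents $\ell$. The coefficient of $q^{\ell/4}$ on the right is therefore $\pm2$ for $B$ and $0$ for all other members of $\mathcal B_0$.
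\end{proof}

\section{The Obstruction Space}
\noindent
We now determine the image of $R$. Let $v$ be the character of $\SL_2(\Z)$ with $\eta^6|_3M=v(M)\eta^6$. It factors through $\SL_2(\Z/4\Z)$, and $v(T)=i$. Put
\[W=M_1(\rho^*\otimes v).\]
For $g\in W$, the exponents of $g_\gamma$ are congruent to $\frac14-Q(\gamma)$. They are never integers, so $g$ is a cusp form. For $f\in M_2(\rho)$ and $g\in W$, define
\[\langle f,g\rangle=\sum_{\gamma\in D}\ \sum_{0\leq n<1/4}f_\gamma[n]\,g_\gamma[\tfrac14-n].\]

Let $E_2=1-24q-\cdots$ be the Eisenstein series of weight $2$, and let
\[\vartheta_j=q\frac{d\theta_j}{dq}-\frac{E_2\theta_j}{24}\]
be the Serre derivative of $\theta_j$. Then $(\vartheta_0,\vartheta_1)\in M_{5/2}(\sigma)$, and
\begin{equation}\label{Expansions}
\theta_0=1+O(q),\qquad\vartheta_0=-\tfrac1{24}+O(q),\qquad\theta_1,\vartheta_1=O(q^{1/4}).
\end{equation}
We also have the classical Wronskian identity
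\begin{equation}\label{Wronskian}
\theta_0\vartheta_1-\theta_1\vartheta_0=\tfrac12\eta^6.
\end{equation}
Indeed, the left side has weight $3$ and character $\det\sigma=v$, and it begins with $\frac12q^{1/4}$.

\begin{Prop}\label{Image}
A form $f\in M_2(\rho)$ lies in $R(J)$ if and only if $\langle f,g\rangle=0$ for all $g\in W$.
\end{Prop}
\begin{proof}
By \eqref{Wronskian}, the formulas $f=H_0\theta_0+H_1\theta_1$ and $\xi=H_0\vartheta_0+H_1\vartheta_1$ give a bijection from $A_{3/2}(\rho\otimes\sigma^*)$ to $A_2(\rho)\times A_4(\rho)$. Its inverse is
\[H_0=2(f\vartheta_1-\xi\theta_1)/\eta^6,\qquad H_1=2(\xi\theta_0-f\vartheta_0)/\eta^6.\]
If $H$ is holomorphic, then so are $f$ and $\xi$. If $f$ and $\xi$ are holomorphic, then \eqref{Expansions} shows that $H_0$ is holomorphic, and that $H_1$ is holomorphic exactly when
\[\xi+f/24=O(q^{1/4}).\]
Hence $f\in M_2(\rho)$ lies in $R(J)$ if and only if some $\xi\in A_4(\rho)$ satisfies this condition.

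Write $\xi=u\eta^6$. Recall that $\eta^6=q^{1/4}(1+O(q))$, and that $\frac14$ is not an exponent of any form of type $\rho$. So the condition says that $u\in A_1(\rho\otimes v^{-1})$ has the same principal part as $-q^{-1/4}f/24$. Now apply Theorem \ref{Obstruction} with $k=1$.
\end{proof}

\begin{Prop}\label{Cokernel}
If $g\in W$ and $\langle f,g\rangle=0$ for all $f\in M_2(\rho)$, then $g=0$. Consequently, $R(J)$ has codimension $\dim W$ in $M_2(\rho)$.
\end{Prop}
\begin{proof}
Let $G=g/\eta^6\in A_{-2}(\rho^*)$. All its exponents are greater than $-\frac14$, and its principal part is that of $q^{-1/4}g$. So the constant term of $\sum_\gamma G_\gamma f_\gamma$ is $\langle f,g\rangle=0$ for every $f\in M_2(\rho)$. By Theorem \ref{Obstruction} with $k=0$, there is a form $F\in A_0(\rho^*)$ with the same principal part as $G$. Define
\[U_j=G\vartheta_j+F\theta_j/24,\qquad j=0,1.\]
Then $U=(U_0,U_1)$ has weight $1/2$ and type $\rho^*\otimes\sigma$. By \eqref{Expansions}, all its exponents are positive.

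The component of $U$ at $(\gamma,j)=(0,0)$ is thus a holomorphic form of weight $1/2$ on $\Gamma_0(4p)$, with a character and with constant term zero. By the theorem of Serre and Stark \cite[Theorem A]{serrestark}, every holomorphic form of weight $1/2$ on $\Gamma_0(4p)$ with a character is a multiple of $\sum_{n\in\Z}q^{n^2}$ or of $\sum_{n\in\Z}q^{pn^2}$. So this component vanishes, and $U=0$ by Lemma \ref{Component}. Finally, \eqref{Wronskian} gives $g=2(\theta_0U_1-\theta_1U_0)=0$. The last assertion follows from Proposition \ref{Image}.
\end{proof}

\section{Modular Forms of Weight One}
\noindent
Call a finite Galois extension $E/\Q$ \emph{admissible} if it has the following properties:
\begin{itemize}
\item $E$ is unramified at all finite primes other than $2$ and $p$;
\item its completions above $2$ are isomorphic to $\Q_2(\zeta_{12})=\Q_2(i,\sqrt5)$;
\item its completions above $p$ are cyclic over $\Q_p$, with ramification index $2$.
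\end{itemize}
Let $n(S_4)$ and $n(A_5)$ be the numbers of admissible fields in $\overline{\Q}$ with Galois group $S_4$ and $A_5$, and put
\[w(p)=n(S_4)+2\,n(A_5).\]
Our aim in this section is to prove that $\dim W=w(p)$.

Let $\mathcal S$ be the space of cusp forms of weight one on $\Gamma_0(p)$ with character $\chi v$. Its elements have expansions $\sum_{n\equiv1\bmod4}b(n)q^{n/4}$. Let $\mathcal S^\pm$ be the subspace on which $b(n)=0$ whenever $\chi(n)=\mp1$.

\begin{Lem}\label{Scalar}
The map $g\mapsto\sum_\gamma g_\gamma(p\tau)$ is an isomorphism from $W$ onto $\mathcal S^-$.
\end{Lem}
\begin{proof}
Apply Theorem \ref{Isomorphism} with $k=-2$ to $g/\eta^6$, and multiply the result by $\eta(p\tau)^6$. Since $24\mid6(p-1)$, the quotient $\eta(p\tau)^6/\eta(\tau)^6$ is invariant under $\Gamma_0(p)$. So $\eta(p\tau)^6$ has character $v$ on $\Gamma_0(p)$. Both it and its inverse are series in $q^{p/4}$, so multiplication by either one respects the condition on $\chi(n)$. We obtain an isomorphism from $A_1(\rho^*\otimes v)$ onto the weakly holomorphic analogue of $\mathcal S^-$.

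If $g\in W$, then each $g_\gamma$ is a cusp form, and so is the image of $g$. Conversely, if the image is holomorphic at $\infty$, then so is $g$, because there is no cancellation in the sum.
\end{proof}

To describe $\mathcal S$ in terms of newforms we need a local fact at $2$. Let $\pi^0$ be the component at $2$ of the automorphic representation attached to the newform
\[\eta(4\tau)^6=\frac12\sum_{z\in\Z[i],\ z\equiv1\bmod2}z^2q^{z\bar z}\]
of weight $3$, level $16$ and character $\chi_{-4}$. Its Langlands parameter $\varrho^0$ is induced from a character $\psi$ of $\Q_2(i)^\times$ whose restriction to the units is the nontrivial character of $(\Z[i]/2)^\times$. The quotient of $\psi$ by its Galois conjugate is trivial on the units and takes the value $\psi(i)=-1$ at $1+i$. Hence the projective image of $\varrho^0$ is a Klein four-group. It cuts out the unramified quadratic extension of $\Q_2(i)$, which is $\Q_2(\zeta_{12})$.

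Write $\mathsf K=\GL_2(\Z_2)$, and let $\mathsf K(4)$ be its principal congruence subgroup of level $4$.

\begin{Lem}\label{Local}
An irreducible smooth representation $\pi$ of $\GL_2(\Q_2)$ has a nonzero $\mathsf K(4)$-fixed vector on which $\SL_2(\Z_2)$ acts by $v$ if and only if $\pi$ is an unramified twist of $\pi^0$. The same is true with $v^{-1}$ in place of $v$.
\end{Lem}
\begin{proof}
Regard $v$ as a character of $\SL_2(\Z_2)\mathsf K(4)$, a subgroup of index $2$ in $\mathsf K$. Conjugation by $\mathrm{diag}(-1,1)$ takes $v$ to $v^{-1}$. So $v$ and $v^{-1}$ induce the same irreducible representation $\lambda$ of $\mathsf K$, and the condition says that $\pi$ contains $\lambda$.

For $m\geq1$, conjugation by $\mathrm{diag}(2^m,1)$ takes $T^2$ to $T^{2^{m+1}}$. Since $\lambda(T^2)=-1$ and $\lambda(T^{2^{m+1}})=1$, this matrix does not intertwine $\lambda$. By the Cartan decomposition, only the elements of $\Q_2^\times\mathsf K$ intertwine $\lambda$. So the compact induction of any extension of $\lambda$ to $\Q_2^\times\mathsf K$ is irreducible \cite[Theorem 11.4]{bh}. By Frobenius reciprocity, these are exactly the irreducible representations containing $\lambda$, and they form a single orbit under unramified twists. This orbit contains $\pi^0$, because $\eta(\tau)^6$ transforms under $\SL_2(\Z)$ by $v$.
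\end{proof}

Let $\mathcal N$ be the set of newforms of weight one, level $16p$ and character $\chi_{-4}\chi$ whose local component at $2$ is an unramified twist of $\pi^0$. For a newform $f=\sum c(n)q^n$, put
\[f^\natural=\sum_{n\equiv1\bmod4}c(n)q^{n/4}.\]

\begin{Lem}\label{Span}
The space $\mathcal S$ is spanned by the forms $f^\natural$ with $f\in\mathcal N$.
\end{Lem}
\begin{proof}
Let $X$ be the space of cusp forms of weight one and character $\chi$ on $\Gamma(4)\cap\Gamma_0(p)$. The slash action of $\Gamma_0(p)$ on $X$, twisted by $\chi$, factors through $\SL_2(\Z/4\Z)$, and $\mathcal S$ is its $v$-eigenspace. The substitution $\tau\mapsto4\tau$ identifies $X$ with $S_1(\Gamma_0(16p),\chi_{-4}\chi)$. So $X$ is spanned by the forms $f(2^m\tau/4)$, where $f$ is a newform of character $\chi_{-4}\chi$ and level $2^jp$, and $m+j\leq4$.

Fix such a newform $f=\sum c(n)q^n$, and let $\pi$ be its local component at $2$. A $\mathsf K(4)$-fixed vector $\phi\in\pi$, tensored with the newvectors at the odd primes, gives a classical form $F_\phi\in X$. Each $f(2^m\tau/4)$ above arises in this way. The map $\phi\mapsto F_\phi$ carries the action of an element of $\SL_2(\Z/4\Z)$ on $\phi$ to the twisted slash action of its inverse. So $\mathcal S$ is spanned by the forms $F_\phi$ for which $\SL_2(\Z_2)$ acts on $\phi$ by $v^{-1}$. By Lemma \ref{Local}, a nonzero $\phi$ of this kind exists if and only if $f\in\mathcal N$.

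View such a $\phi$ as a function on $\Q_2^\times$ in the Kirillov model. The action of $T$ shows that $\phi$ is supported on $\frac14(1+4\Z_2)$. It is constant there, since it is fixed by $\mathrm{diag}(u,1)$ for $u\equiv1\bmod4$. For odd $n$, the coefficient of $q^{n/4}$ in $F_\phi$ is a fixed nonzero multiple of $\phi(n/4)c(n)$. So $F_\phi$ is a nonzero multiple of $f^\natural$.
\end{proof}

Newforms of weight one correspond bijectively to odd irreducible representations $\varrho:\mathrm{Gal}(\overline{\Q}/\Q)\rightarrow\GL_2(\C)$, compatibly with the local Langlands correspondence. One direction is due to Deligne and Serre \cite{ds}. The other is due to Langlands and Tunnell \cite{tunnell} in the solvable case, and to Khare and Wintenberger \cite{kw} in general. Under this bijection, $\mathcal N$ becomes the set of irreducible $\varrho$ such that

(1) $\varrho$ is unramified at all finite primes other than $2$ and $p$;

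(2) the restriction of $\varrho$ to the Weil group of $\Q_2$ is an unramified twist of $\varrho^0$;

(3) the restriction of $\varrho$ to the inertia group at $p$ is $\chi\oplus1$.

\noindent These conditions force $\det\varrho=\chi_{-4}\chi$, so such a $\varrho$ is automatically odd. The group
\[C=\{1,\chi_{-4},\chi,\chi_{-4}\chi\}\]
preserves the three conditions, and so acts on $\mathcal N$ by twisting.

\begin{Lem}\label{Orbits}
The dimension of $\mathcal S^-$ is the number of $C$-orbits in $\mathcal N$ with non-dihedral projective image. Here the Klein four-group counts as dihedral.
\end{Lem}
\begin{proof}
For $f\in\mathcal N$, we have $f^\natural\pm(f\otimes\chi)^\natural\in\mathcal S^\pm$. A form in $S_1(\Gamma_0(16p),\chi_{-4}\chi)$ supported on multiples of $p$ is zero \cite[Theorem 4.6.4]{miyake}, so $\mathcal S^+\cap\mathcal S^-=0$. By Lemma \ref{Span}, $\mathcal S^-$ is therefore spanned by the differences $f^\natural-(f\otimes\chi)^\natural$, and its elements are determined by their coefficients $b(n)$ with $(n,2p)=1$.

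For these $n$, the coefficients of $f^\natural-(f\otimes\chi)^\natural$ are those of
\[\tfrac12\left(f+f\otimes\chi_{-4}-f\otimes\chi-f\otimes\chi_{-4}\chi\right).\]
Distinct newforms remain linearly independent when restricted to such $n$. So an orbit contributes one dimension if its stabilizer lies in $\{1,\chi_{-4}\}$, and nothing otherwise. The stabilizer of a non-dihedral $\varrho$ is trivial.

Let $\varrho\in\mathcal N$ be dihedral. Then $\varrho\cong\varrho\otimes\mu$ for some nontrivial quadratic character $\mu$. Any such $\mu$ factors through the projective image, so $\mu\in C$ by (1) and (2). If $\mu\neq\chi_{-4}$, the orbit contributes nothing. If $\mu=\chi_{-4}$, then $\varrho$ is induced from a character $\psi'$ of $\mathrm{Gal}(\overline{\Q}/\Q(i))$. By (1)--(3), $\psi'$ has order at most $2$ on every inertia group. Since $\Q(i)$ has class number one, $\psi'^2=1$. So the projective image of $\varrho$ is a Klein four-group, and $\varrho$ has three nontrivial quadratic self-twists. Its stabilizer is then all of $C$, and again the orbit contributes nothing.
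\end{proof}

\begin{Prop}\label{Fields}
We have $\dim W=w(p)$.
\end{Prop}
\begin{proof}
By Lemmas \ref{Scalar} and \ref{Orbits}, we have to count the non-dihedral $C$-orbits in $\mathcal N$.

Let $\varrho\in\mathcal N$ be non-dihedral, and let $E$ be the field cut out by its projectivization. By (3), $\varrho$ is a sum of two characters on the decomposition group at $p$. Together with (1) and (2), this shows that $E$ is admissible. Its Galois group is generated by the inertia groups, which have order $2$. This excludes $A_4$, so the group is $S_4$ or $A_5$.

Suppose that $\varrho$ and $\varrho\otimes\mu$ both lie in $\mathcal N$. Then $\mu$ is unramified outside $2p$, and it equals $1$ or $\chi$ on the inertia group at $p$. At $2$, it is the product of an unramified character and a self-twist of $\varrho^0$, so it equals $1$ or $\chi_{-4}$ on the inertia group. Hence $\mu\in C$. So the projectivization determines the orbit.

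Conversely, let $E$ be admissible with group $S_4$ or $A_5$, and choose an embedding of this group in $\PGL_2(\C)$. The resulting projective representation has the following local lifts with finite image. At primes not dividing $2p$, it has an unramified lift. At $p$ its image is cyclic, so it has a lift $\mu\oplus1$ with $\mu=\chi$ on inertia. At $2$ it has an unramified twist of $\varrho^0$ as a lift, because all embeddings of the Klein four-group in $\PGL_2(\C)$ are conjugate. By Tate's theorem \cite[Theorem 5]{serre}, there is a global lift that agrees with the chosen local lifts on all inertia groups. This lift satisfies (1)--(3).

Up to conjugacy, $S_4$ has one embedding in $\PGL_2(\C)$ and $A_5$ has two. So the number of orbits is $w(p)$.
\end{proof}

\section{The Main Theorem}
\noindent
Let $\delta(p)$ be the dimension of the space of linear relations among the theta series $\theta_L$, $L\in\mathcal R$. Kitaoka's conjecture states that $\delta(p)=0$.

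\begin{Thm}\label{Main}
For every prime $p\equiv1\bmod4$,
\[\max\{r(p),w(p)\}\leq\delta(p)\leq r(p)+w(p).\]
In particular, the series $\theta_L$, $L\in\mathcal R$, are linearly independent if and only if both of the following hold.

(a) Every newform $f\in S_2(\Gamma_0(p))$ with root number $+1$ has $L(f,1)\neq0$.

(b) There is no admissible extension of $\Q$ with Galois group $S_4$ or $A_5$.
\end{Thm}
\begin{proof}
Let $\Theta^{(3)}:\C[\mathcal K]\rightarrow J$ and $\Theta^{(4)}:\C[\mathcal R]\rightarrow M_2(\rho)$ be the linear maps that send a lattice to its theta series. Extend $\iota$ linearly. By \eqref{Gluing},
\[R\circ\Theta^{(3)}=\Theta^{(4)}\circ\iota.\]
By Lemma \ref{Component}, $\delta(p)=\dim\ker\Theta^{(4)}$. By \eqref{Dimension} and Corollary \ref{Count}, $\delta(p)$ is also the codimension of the image of $\Theta^{(4)}$.

The kernel of $\iota$ has as a basis the differences $[\alpha^\perp]-[\beta^\perp]$, one for each lattice with two orbits of roots. By Proposition \ref{Differences}, it meets $\ker\Theta^{(3)}$ trivially. So $\iota$ embeds $\ker\Theta^{(3)}$ in $\ker\Theta^{(4)}$, and Corollary \ref{Ternary} gives $\delta(p)\geq r(p)$.

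Let $J_0\subset J$ be the image of $\Theta^{(3)}$. Since $\iota$ is surjective, the image of $\Theta^{(4)}$ is $R(J_0)$. By Propositions \ref{Cokernel} and \ref{Fields},
\[\delta(p)=w(p)+\dim R(J)/R(J_0).\]
The last term lies between $0$ and $\dim J/J_0$, and $\dim J/J_0\leq r(p)$ by Corollary \ref{Ternary}. This proves the other two inequalities.
\end{proof}

The obstructions coming from weight one can be written as identities for the short vectors of the dual lattice.

\begin{Cor}\label{Relation}
Let $\sum b(n)q^{n/4}\in\mathcal S^-$, and put $b(n)=0$ for $n\leq0$. Then every $L\in\mathcal R$ satisfies
\[2b(p)+\sum_{x\in L',\ x\neq0}b\bigl(p-4pQ(x)\bigr)=0.\]
\end{Cor}
\begin{proof}
Let $g\in W$ correspond to the given form under Lemma \ref{Scalar}. A nonzero $x\in L'$ with $Q(x)<\frac14$ does not lie in $L$, so the left side is $2\langle\Theta_L,g\rangle$. It vanishes by \eqref{Gluing} and Proposition \ref{Image}.
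\end{proof}

The upper bound in Theorem \ref{Main} shows that, asymptotically, at least half of Kitaoka's series are independent.

\begin{Cor}
As $p\rightarrow\infty$, the series $\theta_L$, $L\in\mathcal R$, span a space of dimension at least $(\frac12-o(1))\,|\mathcal R|$.
\end{Cor}
\begin{proof}
Both $|\mathcal R|$ and the number of newforms in $S_2(\Gamma_0(p))$ with root number $+1$ are asymptotic to $p/24$. By Iwaniec and Sarnak \cite{is}, a proportion of at least $\frac12-o(1)$ of these newforms have $L(f,1)\neq0$. So $r(p)\leq(\frac12+o(1))|\mathcal R|$. By Michel and Venkatesh \cite{mv}, there are $O_\varepsilon(N^{6/7+\varepsilon})$ non-dihedral newforms of weight one with level $N$ and given character. Taking $N=16p$ gives $w(p)=o(p)$.
\end{proof}

\section{Two Examples}
\noindent
We finish by showing that each of the conditions (a) and (b) can fail.

The elliptic curve $y^2+y=x^3+x^2-2x$ has conductor $389$ and root number $+1$, and its $L$-function vanishes at $s=1$ (see \cite{cremona}). So $r(389)\geq1$, and the $17$ theta series attached to $p=389$ are linearly dependent.

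The next prime congruent to $1$ modulo $4$ is $397$. Here the argument uses no information about $L$-values.

\begin{Prop}
For $p=397$, the splitting field $E$ of
\[P(x)=x^4+x^3-3x^2+2\]
is admissible and has Galois group $S_4$. Hence the $17$ theta series of the quaternary lattices of determinant $397$ with roots are linearly dependent.
\end{Prop}
\begin{proof}
The discriminant of $P$ is $-1588=-4\cdot397$, so $E$ is unramified at all other finite primes.

Modulo $2$ we have $P\equiv x^2(x^2+x+1)$. By Hensel's lemma, $P=P_1P_2$ over $\Q_2$, where $P_1$ and $P_2$ are quadratic and $P_2$ defines the unramified extension $\Q_2(\sqrt5)$. Since $397\equiv5\bmod8$, the discriminant of $P$ is $-5$ times a square in $\Q_2$. So $P_1$ defines $\Q_2(i)$. The completion of $E$ is therefore $\Q_2(i,\sqrt5)$, and the inertia group is generated by a transposition of the roots of $P$.

Modulo $397$ we have
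\[P\equiv(x-144)^2(x-244)(x-261).\]
So over $\Q_{397}$, the polynomial $P$ is a product of two linear factors and a quadratic factor whose discriminant has valuation one. The completion of $E$ is a ramified quadratic extension of $\Q_{397}$, and the inertia group is again generated by a transposition. Thus $E$ is admissible.

Finally, $P$ is irreducible modulo $3$. So $\mathrm{Gal}(E/\Q)$ is a transitive subgroup of $S_4$. It is generated by the inertia groups, hence by transpositions, and so it is all of $S_4$. Therefore $w(397)\geq1$, and Theorem \ref{Main} applies.
\end{proof}

\end{document}
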